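\documentclass[12pt, twoside, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\baselineskip=17pt

\title{Complexity of Orbits without Omitting Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alvir, Knight, and McCoy proved that in a structure with a computable $\Pi_\alpha$ Scott sentence, every automorphism orbit has a computable $\Sigma_\beta$ definition for some $\beta<\alpha$. We give a short proof that uses no types and no Henkin construction. The copies of the structure form a Polish space on which the permutations of $\omega$ act transitively, and in such a space, an open set with countably many translates is closed. It follows that every infinitary formula, whatever its complexity, defines a clopen set. A basic neighborhood then supplies the definition of the orbit. We also recover the effective versions, due to the same authors, of results of A.\ Miller and D.\ Miller, and their application to finitely generated groups.
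\end{abstract}

\section{Introduction}

Fix a computable language $L$. All formulas in this paper are $L_{\omega_1\omega}$-formulas with finitely many free variables. Up to logical equivalence, each of them belongs to one of the following classes.

\begin{enumerate}
\item The $\Sigma_0$ formulas, also called $\Pi_0$, are the finitary quantifier-free ones.
\item For a countable ordinal $\alpha>0$,
\begin{enumerate}
\item the $\Sigma_\alpha$ formulas are the countable disjunctions $\bigvee_i(\exists\bar u_i)\psi_i$, with each $\psi_i$ in $\Pi_{<\alpha}$,
\item the $\Pi_\alpha$ formulas are the countable conjunctions $\bigwedge_i(\forall\bar u_i)\psi_i$, with each $\psi_i$ in $\Sigma_{<\alpha}$.
\end{enumerate}
\end{enumerate}
Here $\Sigma_{<\alpha}=\bigcup_{\beta<\alpha}\Sigma_\beta$, and similarly for other classes. Conjoining a $\Sigma_\alpha$ formula with a $\Pi_\alpha$ formula gives a $d$-$\Sigma_\alpha$ formula.

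\bigskip
\noindent
\textbf{Computable infinitary formulas}. Restricting to c.e.\ disjunctions and conjunctions gives the \emph{computable} $\Sigma_\alpha$ and $\Pi_\alpha$ formulas, for computable ordinals $\alpha$ (see \cite{AK}). We use only that there are countably many of them, and that they have the usual closure properties up to logical equivalence. Negation exchanges computable $\Sigma_\alpha$ with computable $\Pi_\alpha$. For $\alpha\geq 1$, the computable $\Sigma_\alpha$ formulas include the computable $\Sigma_{<\alpha}$ and $\Pi_{<\alpha}$ formulas, and they are closed under finite conjunction, finite disjunction, and $\exists$.

\bigskip

The starting point of the subject is the following result from \cite{Scott}.

\begin{thm}[Scott]
\label{Scott}
Every countable structure $\A$ for a countable language has a \emph{Scott sentence}, that is, an $L_{\omega_1\omega}$-sentence that holds in a countable structure $\B$ iff $\B\cong\A$.
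\end{thm}

Applied to $(\A,\bar a)$, this shows that the automorphism orbit of a tuple $\bar a$ is defined in $\A$ by some formula. It gives no bound on the complexity of that formula.

As in \cite{AKM}, our structures have universe $\omega$. We write $Mod(L)$ for the set of these $L$-structures, and $Mod(\varphi)$ for the set of those satisfying a sentence $\varphi$. For a formula $\psi(\bar x)$ and a tuple $\bar c$ from $\omega$, let
\[ [\psi(\bar c)]=\{\B\in Mod(L):\B\models\psi(\bar c)\}. \]
Identifying a structure with the tables of its relations and functions makes $Mod(L)$ a countable product of countable discrete spaces. The product topology is \emph{Polish} (separable and completely metrizable), and the sets $[\psi(\bar c)]$ with $\psi$ in $\Sigma_0$ form a clopen base for it.

We need four textbook facts about Polish spaces. They are 8.4, 3.11, 13.2, and 13.3 in \cite{Kechris}.

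\bigskip
\noindent
\textbf{Facts}: Let $\tau$ be a Polish topology on a non-empty set $Y$.
\begin{enumerate}
\item (Baire) If countably many closed sets cover $Y$, then one of them has non-empty interior.
\item Every $G_\delta$ subspace of $Y$, and so every closed subspace, is Polish.
\item If $F$ is closed, then $\tau\cup\{F\}$ generates a Polish topology. (The new space is the disjoint sum of $F$ and $Y\setminus F$.)
\item Countably many Polish topologies on $Y$, all containing $\tau$, together generate a Polish topology. (The new space is the diagonal in the product of the given ones, and this diagonal is closed.)
\end{enumerate}

Montalb\'an \cite{Montalban} showed that, for $\alpha\geq 1$, having a $\Pi_{\alpha+1}$ Scott sentence is equivalent to having $\Sigma_\alpha$-definable orbits. The hard direction goes from the sentence to the orbits. Alvir, Knight, and McCoy \cite{AKM} made this direction effective and included limit ordinals. Their result is Theorem \ref{main} below.

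Both proofs have two stages. First, a Henkin construction with control on complexity shows that a type with no simple generator can be omitted. This yields a generator for the type of each tuple. Second, the generators for all tuples are assembled into a back-and-forth family, to show that they define the orbits. Chen \cite[\S 7]{Chen} has a topological treatment of the non-effective theorem. It reduces omitting types to Baire category, and then applies omitting types.

Our proof has neither stage. We start from the arbitrary definition of the orbit given by Scott's Theorem, and lower its complexity by observing that a certain boundary is empty (Lemma \ref{boundary}). The only results we quote are Scott's Theorem and the four Facts. Back-and-forth is, of course, used in proving the former, but none of these results involves the complexity of formulas.

The tools are not new. Polish topologies generated by sets of formulas are standard; see Sami \cite{Sami} and \cite[\S 11.4]{Gao}. The connection between $G_\delta$ isomorphism classes and atomic models goes back to Suzuki \cite{Suzuki} and D.~Miller \cite{DMiller}; see \cite[\S 11.5]{Gao}. Its counterpart for Polish group actions is the theorem of Effros \cite{Effros}. The Claim in Section 2 could be deduced from that theorem, but we do not use it. We need only the familiar covering argument with which its proof begins, followed by an induction like the one in Robinson's test for model completeness. Our contribution is the observation that these suffice.

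In Section 2, we prove the theorem on orbits. In Section 3, we use the same lemmas for the effective versions of results of A.\ Miller and D.\ Miller. In Section 4, we recall the application to groups.

\section{Reproving the effective version of Montalb\'an's Theorem}

The result below is Theorem 2.6 of \cite{AKM}. The structure $\A$ is not assumed to be computable, and $\alpha$ may be a limit.

\begin{thm}[Alvir-Knight-McCoy]
\label{main}
Let $\alpha\geq 2$ be a computable ordinal, and let $\varphi$ be a computable $\Pi_\alpha$ Scott sentence for $\A$. Then for every tuple $\bar a$, some computable $\Sigma_{<\alpha}$ formula defines the orbit of $\bar a$ in $\A$.
\end{thm}

We begin by making the formulas that we are looking for into basic open sets.

\begin{defn}
For a computable ordinal $\alpha\geq 1$, let $\tau_\alpha$ be the topology on $Mod(L)$ with base consisting of the sets $[\theta(\bar c)]$, where $\theta$ is computable $\Sigma_{<\alpha}$.
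\end{defn}

These sets do form a base, since they are closed under finite intersection. Directly from the definition, $[\pi(\bar c)]$ is closed in $\tau_\alpha$ if $\pi$ is computable $\Pi_{<\alpha}$, and it is $G_\delta$ in $\tau_\alpha$ if $\pi$ is computable $\Pi_\alpha$.

\begin{lem}
\label{Polish}
The topology $\tau_\alpha$ is Polish.
\end{lem}

\begin{proof}
We use induction, starting with the product topology $\tau_1$. Let $\alpha>1$. For each $\beta$ with $1\leq\beta<\alpha$, each computable $\Pi_{<\beta}$ formula $\pi$, and each $\bar c$, adjoin the $\tau_\beta$-closed set $[\pi(\bar c)]$ to $\tau_\beta$. By Fact 3, this gives countably many Polish topologies, all between $\tau_1$ and $\tau_\alpha$. Together they generate $\tau_\alpha$, since for computable $\Sigma_\beta$ formulas $\theta$, the sets $[\theta(\bar d)]$ are unions of such sets $[\pi(\bar c)]$. Now apply Fact 4.
\end{proof}

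The next lemma is the heart of the proof.

\begin{lem}
\label{boundary}
Let a group act transitively, by homeomorphisms, on a Polish space $X$. If an open set $U\subseteq X$ has only countably many translates, then $U$ is closed.
\end{lem}

\begin{proof}
The boundary $\overline{U}\setminus U$ is closed, has empty interior, and has only countably many translates. If it contained a point, then by transitivity its translates would cover $X$, contrary to Fact 1.
\end{proof}

Our group is the group of permutations of $\omega$. For a permutation $g$ and $\B\in Mod(L)$, let $g\B$ be the structure such that $g$ is an isomorphism from $\B$ onto $g\B$. For every formula $\psi$ and tuple $\bar c$, we have
\begin{equation}
\label{translate}
g[\psi(\bar c)]=[\psi(g\bar c)]. \tag{$\star$}
\end{equation}
Thus, each $g$ is a homeomorphism for $\tau_\alpha$. Moreover, since there are only countably many tuples, each set $[\psi(\bar c)]$ has only countably many translates.

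The last lemma turns a neighborhood into a formula.

\begin{lem}
\label{formula}
Let $\alpha\geq 2$, let $\A\in Mod(L)$, and let $\psi(\bar x)$ be any formula. Suppose that all copies of $\A$ in some $\tau_\alpha$-neighborhood of $\A$ satisfy $\psi(\bar a)$. Then there is a computable $\Sigma_{<\alpha}$ formula $\gamma(\bar x)$ such that
\[\A\models\gamma(\bar a)\ \&\ (\forall\bar x)(\gamma(\bar x)\rightarrow\psi(\bar x)).\]
\end{lem}

\begin{proof}
Allowing dummy variables, we may take the neighborhood to be $[\theta(\bar a,\bar b)]$, where $\theta(\bar x,\bar y)$ is computable $\Sigma_{<\alpha}$. Conjoin to $\theta$ the equalities and inequalities between variables that hold of $\bar a,\bar b$, and let $\gamma(\bar x)$ be $(\exists\bar y)\theta(\bar x,\bar y)$. Then $\A\models\gamma(\bar a)$. If $\A\models\theta(\bar a',\bar b')$, then some permutation $g$ takes $\bar a',\bar b'$ to $\bar a,\bar b$. The copy $g\A$ satisfies $\theta(\bar a,\bar b)$, so it satisfies $\psi(\bar a)$. Hence, $\A\models\psi(\bar a')$.
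\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give $X=Mod(\varphi)$ the topology induced by $\tau_\alpha$. Since $X$ is $G_\delta$, it is Polish, by Lemma \ref{Polish} and Fact 2. Since $\varphi$ is a Scott sentence, $X$ is the set of copies of $\A$, so the permutations act transitively on~$X$.

\bigskip
\noindent
\textbf{Claim}: For every formula $\psi$, computable or not, and every $\bar c$, the set $X\cap[\psi(\bar c)]$ is clopen in $X$.

\bigskip

We prove this for $\Sigma_\beta$ and $\Pi_\beta$ formulas, by induction on $\beta<\omega_1$. It is clear for $\beta=0$. Let $\beta>0$. If $\psi$ is $\Sigma_\beta$, then the set is a union of sets that are clopen by induction, so it is open. By \eqref{translate} and Lemma \ref{boundary}, it is also closed. For $\Pi_\beta$ formulas, take complements. This proves the Claim.

By Scott's Theorem, some formula $\psi(\bar x)$ defines the orbit of $\bar a$. By the Claim, $X\cap[\psi(\bar a)]$ is a neighborhood of $\A$ in $X$. So, Lemma \ref{formula} gives a computable $\Sigma_{<\alpha}$ formula $\gamma$ that holds of $\bar a$, and holds only of tuples in the orbit of $\bar a$. Since automorphisms preserve $\gamma$, it defines the orbit.
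\end{proof}

\noindent
\textbf{Remark}. The proof is unchanged if ``computable'' means computable in a fixed oracle. Any countable language, countable ordinal $\alpha$, and $\Pi_\alpha$ sentence are computable in a suitable oracle. We therefore also get the non-effective statement \cite[Theorem 2.2]{AKM}, which contains the hard direction of Montalb\'an's Theorem: for countable $\alpha\geq 2$, a $\Pi_\alpha$ Scott sentence yields $\Sigma_{<\alpha}$ definitions of all orbits.

\section{Reproving the effective versions of the results of A.\ Miller and D.\ Miller}

The next two statements are Theorems 3.2 and 3.4 of \cite{AKM}. They are effective versions of results in \cite{AMiller} and \cite{DMiller}, respectively. Throughout this section, $\alpha\geq 2$ is a computable ordinal.

\begin{thm}[Alvir-Knight-McCoy]
\label{AMiller}
A structure with both a computable $\Pi_\alpha$ and a computable $\Sigma_\alpha$ Scott sentence also has a computable $d$-$\Sigma_{<\alpha}$ Scott sentence.
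\end{thm}

\begin{thm}[Alvir-Knight-McCoy]
\label{DMiller}
Let $\varphi$ and $\chi$ be computable $\Pi_\alpha$ sentences with no common model in $Mod(L)$. Then some countable union of sets $Mod(\delta)$, with each $\delta$ computable $d$-$\Sigma_{<\alpha}$, contains $Mod(\varphi)$ and is disjoint from $Mod(\chi)$.
\end{thm}

In \cite{AKM}, the second theorem takes a further argument with consistency properties. We get both theorems from one application of Fact 1. The form of the sentence $\delta$ below is taken from \cite{AKM}.

\begin{lem}
\label{between}
Suppose $Mod(\varphi)\subseteq Mod(\psi)$, where $\varphi$ is computable $\Pi_\alpha$ and $\psi$ is computable $\Sigma_\alpha$. Then each $\A\in Mod(\varphi)$ satisfies a computable $d$-$\Sigma_{<\alpha}$ sentence $\delta$ that logically implies $\psi$.
\end{lem}

\begin{proof}
Write $\psi=\bigvee_i(\exists\bar u_i)\pi_i(\bar u_i)$, with each $\pi_i$ computable $\Pi_{<\alpha}$. Give $Mod(\varphi)$ the Polish topology induced by $\tau_\alpha$, and let $Y$ be the closure, in this space, of the set of copies of $\A$. Then $Y$ is Polish, and it is covered by the countably many closed sets $[\pi_i(\bar c)]$. By Fact 1, there are $i$, $\bar c$, and $U\in\tau_\alpha$ such that
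\[\emptyset\neq U\cap Y\subseteq[\pi_i(\bar c)].\]
By density, $U$ contains a copy $\B$ of $\A$. All copies of $\B$ in $U$ lie in $Y$, so they satisfy $\pi_i(\bar c)$. Let $\gamma$ be given by Lemma \ref{formula} for $\B$ and $\pi_i(\bar c)$, and let $\delta$ be
\[(\exists\bar u_i)\gamma(\bar u_i)\ \&\ (\forall\bar u_i)(\gamma(\bar u_i)\rightarrow\pi_i(\bar u_i)).\]
This sentence implies $\psi$, and it holds in $\B$, hence in $\A$. For some $\beta$ with $1\leq\beta<\alpha$, $\gamma$ is computable $\Sigma_\beta$ and $\pi_i$ is computable $\Pi_\beta$. Then $\delta$ is computable $d$-$\Sigma_\beta$, up to logical equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AMiller}]
Apply Lemma \ref{between} to the two Scott sentences. The sentence $\delta$ is true in the structure and implies a Scott sentence for it, so $\delta$ is itself a Scott sentence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DMiller}]
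Take all computable $d$-$\Sigma_{<\alpha}$ sentences that imply $\neg\chi$. There are countably many, and by Lemma \ref{between}, with $\psi=\neg\chi$, each member of $Mod(\varphi)$ satisfies one of them.
\end{proof}

\section{Finitely generated groups}

For completeness, we derive Theorems 4.2 and 4.5 of \cite{AKM}. The deduction is the one given there, and it uses a Scott sentence due to Ho \cite{Ho}.

\begin{thm}[Alvir-Knight-McCoy]
The following conditions on an infinite, finitely generated group $G$ are equivalent:
\begin{enumerate}
\item some Scott sentence for $G$ is $\Pi_3$,
\item some Scott sentence for $G$ is $d$-$\Sigma_2$,
\item some generating tuple has a $\Pi_1$-definable orbit,
\item every generating tuple has a $\Pi_1$-definable orbit.
\end{enumerate}
If $G$ is computable, then the four conditions obtained by requiring the formulas to be computable are also equivalent.
\end{thm}

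\begin{proof}
We treat the two versions together. The implications $(2)\Rightarrow(1)$ and $(4)\Rightarrow(3)$ are immediate.

Assume (1), and let $\bar a$ generate $G$. By Theorem \ref{main}, or the Remark after it, the orbit of $\bar a$ has a $\Sigma_2$ definition. Choose a disjunct $(\exists\bar u)\pi(\bar x,\bar u)$ true of $\bar a$, and write the witnesses as words $\bar w(\bar a)$. The $\Pi_1$ formula $\pi(\bar x,\bar w(\bar x))$ holds of $\bar a$ and implies that disjunct, so it defines the orbit. This gives (4).

Assume (3), with $\pi$ defining the orbit of a generating tuple $\bar a$. Let $\rho(\bar x)$ be the conjunction of all formulas $w(\bar x)=1$ and $w(\bar x)\neq 1$ true of $\bar a$. This is $\Pi_1$, and it is computable if $G$ is. Conjoin the group axioms with
\[(\exists\bar x)(\pi(\bar x)\ \&\ \rho(\bar x))\quad\text{and}\quad(\forall\bar x)(\forall y)\Big(\pi(\bar x)\rightarrow\bigvee_w y=w(\bar x)\Big).\]
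The result is $d$-$\Sigma_2$ and true in $G$. Any model is a group generated by a tuple with the same relators as $\bar a$, so it is isomorphic to $G$. This gives (2).
\end{proof}

\end{document}
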